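\documentclass[12pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the Singleton-type bound for list-decoding,\\ and a sharper error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg, Shangguan and Tamo showed that the factor $L$ in the Singleton-type bound for $q$-ary codes with list size $L$ can be lowered to $\max\{1+o(1),L/q\}$. We give a short proof of their theorem. It rests on one inequality: after any $t$ coordinates are erased from a code that is list-decodable from $t$ errors, the distances from a codeword to any $L$ others add up to more than $t$. The theorem then follows by counting the symbols that occur only once in a column.

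The same inequality also gives a stronger result. For a fixed list size and a fixed positive relative radius, the factor is at most $1+2^{-\Omega(n)}$ over every alphabet, where $n$ is the code length.
\end{abstract}

\section{Introduction}

A list-decoder may answer a corrupted word with several candidate codewords, and in return it tolerates more errors than a unique decoder. A basic question is how large a code can be once the number of errors and the number of candidates are prescribed. This paper concerns the Singleton-type answer to that question when the number of candidates is a constant.

A \emph{code} of length $n$ is a set $C\subseteq[q]^n$, where $[q]=\{1,\ldots,q\}$ and $q\ge2$. We write $d(x,y)$ for the Hamming distance between $x$ and $y$.

\paragraph{Unique decoding.} If $C$ corrects $t\le n/2$ errors, then distinct codewords remain distinct after $2t$ coordinates are erased, and hence $|C|\le q^{n-2t}$. This is the Singleton bound. We will follow its proof closely, erasing the first $t$ coordinates in a separate step.

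\paragraph{List-decoding.} Allowing $L$ candidates leads to the following notion.

\begin{definition}
A code $C\subseteq[q]^n$ is \emph{$(r,L)$ list-decodable} if for every $y\in[q]^n$ at most $L$ codewords $c\in C$ satisfy $d(y,c)\le rn$.
\end{definition}

Throughout, $L\ge1$ is an integer, $r\in[0,\frac{L}{L+1})$, and $rn$ is an integer.

\subsection{Summary of main results}

\paragraph{Singleton-type upper bounds.} Shangguan and Tamo \cite{ST} proved that an $(r,L)$ list-decodable code has at most $Lq^{n-\lfloor\frac{L+1}{L}rn\rfloor}$ codewords (see also the survey \cite{KR}). They also found Reed--Solomon codes that match this bound apart from the factor $L$, for $L=2,3$, $L\mid rn$ and large $q$. That factor was essentially removed by Goldberg, Shangguan and Tamo.

\begin{theorem}[Theorem 3.1 in \cite{GST}]\label{thm:GST}
If $n$ is sufficiently large in terms of $r$ and $L$, then every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies
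$$|C|\le\max\{q(1+o_{r,L}(1)),L\}\cdot q^{n-\lfloor\frac{L+1}{L}rn\rfloor-1},$$
where $o_{r,L}(1)$ does not depend on $q$ and tends to zero as $n\to\infty$.
\end{theorem}

The only earlier proof we know is the one in \cite{GST}. It groups the codewords by their values on a fixed set of coordinates, and builds a multigraph of agreements on a large group. It then selects a vertex of high degree, prunes the other vertices, chooses a set of coordinates adapted to the survivors, and partitions the remaining coordinates according to their agreements on that set. Our results are as follows.

\begin{itemize}
\item In Section \ref{subsec:short} we prove Theorem \ref{thm:GST}. We keep the initial grouping, but need no multigraph and no adapted set of coordinates. The coordinates to be erased are fixed before looking at the code, and Lemma \ref{lem:erase} disposes of them once and for all. What remains is the fact that at most $q$ symbols can occur exactly once in a column.

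\item In Section \ref{subsec:error} we turn to the error term, which is not needed for Theorem \ref{thm:GST}. A few more lines recover the explicit function that appears in the proof in \cite{GST}, which is of order at most $1/n$. We then show that for $r>0$ and every $q\ge2$,
$$|C|\le\big(1+2^{-\Omega_{r,L}(n)}\big)\,q^{n-\lfloor\frac{L+1}{L}rn\rfloor}.$$
Thus the error term is exponentially small, and the maximum with $L$ can be dropped. To our knowledge this bound is new.
\end{itemize}

\begin{remark}
The vector used to prove Lemma \ref{lem:erase} is a codeword in which disjoint blocks are overwritten by other codewords. This construction is known. Versions of it appear in \cite{GST}, in Roth's work on linear MDS codes \cite[Theorem 4]{Roth}, and, closest to ours, in the alphabet-size lower bound of Alrabiah, Guruswami and Li \cite[Section 4]{AGL}, who reserve $rn$ coordinates for the blocks and credit related ideas to Brakensiek, Dhar and Gopi. What we add is to record its outcome as an inequality for arbitrary distances in the punctured code, and to derive the bounds from that inequality alone. Counting the parts of a codeword that no other codeword shares is also a standard device, used for example for frameproof codes \cite{Bla} and in \cite{AGL}.
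\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:bounds} contains the proofs. None of them relies on an outside result.

\section{Preliminaries and notations}\label{sec:prelim}

Let $[i,j]=\{i,\ldots,j\}$. Superscripts distinguish vectors and subscripts denote coordinates. For $J\subseteq[n]$, let $d_J(x,y)=|\{j\in J:x_j\ne y_j\}|$. Put
$$t=rn,\qquad a=\Big\lfloor\frac tL\Big\rfloor,\qquad k=n-t-a,\qquad s=L(a+1)-t-1.$$
Then $k=n-\lfloor\frac{L+1}{L}rn\rfloor\ge1$ and $0\le s\le L-1$. A \emph{class} of a code is the set of all its codewords with given values in the first $k-1$ coordinates. There are at most $q^{k-1}$ nonempty classes.

\section{Singleton-type bounds for list-decoding}\label{sec:bounds}

\subsection{A short proof of the upper bound}\label{subsec:short}

List-decodability enters the paper only through the next lemma.

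\begin{lemma}\label{lem:erase}
Let $C\subseteq[q]^n$ be $(r,L)$ list-decodable, and let $J\subseteq[n]$ have size $n-t$. Then any $L+1$ distinct codewords $c,c^1,\ldots,c^L$ satisfy
$$\sum_{i=1}^L d_J(c,c^i)>t.$$
\end{lemma}

\begin{proof}
Otherwise, the $t$ coordinates outside $J$ contain disjoint sets $P_1,\ldots,P_L$ with $|P_i|=d_J(c,c^i)$. Let $y$ equal $c^i$ on each $P_i$, and $c$ elsewhere. Then $d(y,c)\le t$. Also, $y$ differs from $c^i$ in $|P_i|$ coordinates of $J$ and in at most $t-|P_i|$ others. So all $L+1$ codewords are within distance $t$ of $y$, a contradiction.
\end{proof}

We can now prove Theorem \ref{thm:GST}, in an explicit form.

\begin{theorem}\label{thm:main}
If $a\ge s$, and in particular if $rn\ge L^2$, then every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies
$$|C|\le\max\Big\{\frac{a+1}{a+1-s}\cdot q,\ L\Big\}\cdot q^{k-1}.$$
\end{theorem}

\begin{proof}
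Let $F$ be a class with $|F|>L$, and let $W=[k,k+a]$. Call a coordinate \emph{private} to $c\in F$ if no other word of $F$ agrees with $c$ there.

Suppose that $s+1$ coordinates of $W$ are not private to some $c\in F$. Since $s+1\le L<|F|$, we can choose distinct $c^1,\ldots,c^L\in F\setminus\{c\}$ so that in each of these coordinates at least one $c^i$ agrees with $c$. Take $J=[k-1]\cup W$, which has size $n-t$. Then
\begin{equation}\label{eq:sum}
\sum_{i=1}^L d_J(c,c^i)=\sum_{i=1}^L d_W(c,c^i)\le L(a+1)-(s+1)=t,
\end{equation}
contrary to Lemma \ref{lem:erase}.

Hence each word of $F$ has at least $a+1-s$ private coordinates in $W$. A coordinate is private to at most $q$ words, so $(a+1-s)|F|\le(a+1)q$. Summing over the classes gives the bound.
\end{proof}

For fixed $r>0$ and $L$ we have $a\to\infty$ and $s<L$, so $\frac{a+1}{a+1-s}\to1$. For $r=0$ we have $k=n$, and trivially $|C|\le q^k$. This completes the proof of Theorem \ref{thm:GST}.

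The case without an error term \cite[Corollary 3.3]{GST} follows as well, now for every $n$. For $L=1$ it is the Singleton bound.

\begin{corollary}
If $L\le q$ and $rn\equiv L-1\pmod L$, then every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies $|C|\le q^k$.
\end{corollary}

\begin{proof}
Here $s=0$, so Theorem \ref{thm:main} applies and gives $|C|\le q\cdot q^{k-1}$.
\end{proof}

\subsection{Improved error terms}\label{subsec:error}

The proof in \cite{GST} shows that for $n\ge L^2/r$ the $o(1)$ term can be taken to be $\frac{s}{2m-s}$, where $m=t+a+1$. For completeness we recover this value, by letting $W$ vary and using the count of agreeing pairs from \cite{GST}.

\begin{proposition}
If $a\ge s$, then every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies
$$|C|\le\max\Big\{q+\Big\lfloor\frac{sq}{2m-s}\Big\rfloor,\ L\Big\}\cdot q^{k-1}.$$
\end{proposition}

\begin{proof}
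Let $F$ be a class with $|F|>L$. For each $c\in F$, at most $s$ pairs $(c',j)\in(F\setminus\{c\})\times[k,n]$ satisfy $c'_j=c_j$. Indeed, $s+1$ such pairs would lie in $\{c^1,\ldots,c^L\}\times W$ for some distinct $c^i\in F\setminus\{c\}$ and some $W\subseteq[k,n]$ of size $a+1$, and \eqref{eq:sum} would again contradict Lemma \ref{lem:erase}. On the other hand, in each of the $m$ coordinates of $[k,n]$ at least $|F|-q$ unordered pairs of words of $F$ agree. Thus $2m(|F|-q)\le s|F|$, that is, $|F|\le q+\frac{sq}{2m-s}$.
\end{proof}

A much smaller error term is obtained by erasing $a$ further coordinates at random. Put $\rho=\frac{r}{L(1-r)}$, and note that $\frac{a}{n-t}\le\rho<1$.

\begin{theorem}\label{thm:exp}
Let $r>0$, and let $n$ be large enough that $k\ge L$ and $\delta:=L\rho^{\,a-L^2}<1$. Then for every $q\ge2$, every $(r,L)$ list-decodable code $C\subseteq[q]^n$ satisfies
$$|C|\le\frac{q^k}{1-\delta}=\big(1+2^{-\Omega_{r,L}(n)}\big)\,q^k.$$
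\end{theorem}

\begin{proof}
Let $J=[n-t]$, so that $|J|=k+a$. Call two distinct codewords $c,c'$ \emph{neighbors} if $a-L^2<d_J(c,c')\le a$. As $La\le t$, Lemma \ref{lem:erase} shows that every codeword has fewer than $L$ neighbors.

Choose a $k$-subset $I\subseteq J$ uniformly at random. Two neighbors $c,c'$ agree on $I$ only if all their disagreements in $J$ fall in the random $a$-set $J\setminus I$. This has probability at most $(\frac{a}{n-t})^{d_J(c,c')}\le\rho^{\,a-L^2}$. So for some $I$, at most $\delta|C|$ codewords agree on $I$ with a neighbor. Delete these codewords. It suffices to show that at most $q^k$ remain.

Suppose that more remain, and fix $I'\subseteq I$ of size $k-L$. Then some set $F$ of more than $q^L$ remaining codewords is constant on $I'$, and so $d_J\le a+L$ on $F$. Two distinct words $c,c^1\in F$ also agree on the $L$ coordinates of $I\setminus I'$. They satisfy $d_J(c,c^1)\le a$ and are not neighbors, so $d_J(c,c^1)\le a-L^2$. Since $|F|>q^L>L$, we can pick further distinct words $c^2,\ldots,c^L\in F$. Then
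$$\sum_{i=1}^L d_J(c,c^i)\le(a-L^2)+(L-1)(a+L)<La\le t,$$
contrary to Lemma \ref{lem:erase}. Finally, $a$ and $k$ grow linearly in $n$, so the hypotheses hold for all large $n$, and $\delta=2^{-\Omega_{r,L}(n)}$.
\end{proof}

Theorem \ref{thm:exp} does not use Theorem \ref{thm:main}, so it gives a second proof of Theorem \ref{thm:GST}.

\end{document}
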